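# Absence of Mass Shells above the Cerenkov Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a non-relativistic particle weakly coupled to a massless scalar Bose field whose form factor is $O(|k|^\beta)$, with $\beta>0$. We construct a critical momentum $P_c=1+O(g^2)$ at which the mass shell ends. On any bounded range of momenta $|P|>P_c$, and for small coupling $g$, the fiber Hamiltonians have no eigenvalue, whether embedded or at the bottom of the spectrum. No regularity in $P$ is assumed. For almost every $P$ this remains true up to $|P|=\exp(c/g^2)$. The condition $\beta>0$ and the exponential scale are both optimal.

## I. Introduction

A particle moving faster than the quanta of the field to which it is coupled should lose energy by Cerenkov radiation. Set the particle mass and the boson speed equal to one. One then expects that the Hamiltonian $H_P$ at total momentum $P$ has no eigenvector once $|P|$ exceeds a value close to one.

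De Roeck, Fröhlich and Pizzo [3] formulated this expectation for all energies and almost all such $P$, and proved a partial result. For an infrared exponent $\beta>11/2$, bounded momenta and energies, and small coupling, they exclude mass shells with three properties:

- the shell exists on a momentum interval of length at least $|g|^{\gamma/2}$, where $0<\gamma<1/4$;
- its eigenvectors have a $P$-derivative bounded uniformly in $g$;
- it stays at a distance of order at least $|g|^{\gamma/4-\epsilon}$ from the surface $E=|P|-\frac12$.

They leave open whether one-particle states occur near that surface, which is approximately the boundary of the spectrum.

We remove all three restrictions and the bound on the energy, and we only need $\beta>0$. In particular, we answer the open question. We also show that the expectation fails for $-\frac12<\beta\le0$, and that for $\beta>0$ it fails at momenta exponentially large in $g^{-2}$.

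We know of no improvement of [3] in the literature on the massless model; see the account in [4]. For massive bosons, the bottom of the spectrum is analysed in [10, 14], and the instability of the embedded shell is proved in [4] by Mourre theory. For $\beta=-\frac12$, ground states are absent because of the infrared catastrophe [1, 2], which is a different mechanism. A lower bound on the critical momentum of the Bose polaron is given in [8]. The recent absence results [9, 13] concern the Fröhlich polaron, whose bosons have a gap.

Two questions remain. On the exponentially large range, and at energies away from the boundary, we cannot exclude an exceptional null set of momenta. We also do not study the singular continuous spectrum.

## II. Description of the model and result

### II.1 Hilbert space and Hamiltonians

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$ and annihilation operators $b_k$. Put
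$$\phi(h)=b^*(h)+b(h),\qquad H^f=d\Gamma(|k|),\qquad P^f=d\Gamma(k).$$
The Hamiltonian $H=\frac12p^2+H^f+g\phi(\rho e^{-ik\cdot x})$ on $L^2(\mathbb R^3)\otimes\mathcal F$ commutes with the total momentum. Its fibers are
$$H_P=\tfrac12(P-P^f)^2+H^f+g\phi(\rho).$$

The form factor $\rho$ is real, radial, $C^1$ on $\mathbb R^3\setminus\{0\}$, and zero for $|k|>\Lambda$. It has no zeros in some punctured neighbourhood of the origin, and
$$|\rho(k)|+|k||\nabla\rho(k)|\le C|k|^\beta .$$
For $\beta>-1$, the operator $H_P$ is self-adjoint on the domain of $H^f+(P^f)^2$. We write $\Sigma(P)=\inf\operatorname{spec}H_P$, which depends only on $|P|$.

### II.2 Result

**Theorem II.1.** *Let $\beta>0$. There are $g_0,c,e_0>0$, depending only on $\rho$, with the following property. For $0<|g|<g_0$ there are $P_c=1+O(g^2)$ and $E_*=O(g^2)$ such that, with $R_g=\exp(c/g^2)$:*

*(i) $\Sigma(P)=|P|-\frac12+E_*$ for $P_c\le|P|\le R_g$. This is an eigenvalue of $H_P$ when $|P|=P_c$.*

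*(ii) If $P_c<|P|\le R_g$, then $H_P$ has no eigenvalue in $[\Sigma(P),\Sigma(P)+e_0]$.*

*(iii) For each $R<\infty$ there is $g_R>0$ such that $H_P$ has no eigenvalue at all if $0<|g|<g_R$ and $P_c<|P|\le R$.*

*(iv) For almost every $P$ with $P_c<|P|\le R_g$, the operator $H_P$ has no eigenvalue at all.*

Part (iii) contains the main theorem of [3]. The next theorem shows that the restrictions on $\beta$ and $|P|$ are necessary.

**Theorem II.2.** *(a) Let $-\frac12<\beta\le0$, $|\rho(k)|\ge c|k|^\beta$ near $0$, and $g\ne0$. Then every open interval in $(0,\infty)$ contains a set of values of $|P|$, of positive measure, for which $\Sigma(P)$ is an eigenvalue.*

*(b) In the setting of Theorem II.1, there is $C$ such that the interval $(R_g,\exp(C/g^2))$ contains such a set.*

### II.3 Notation and structure of the paper

In Sections III–V we assume, without loss of generality, that $0<\beta\le\frac14$ and $\Lambda\ge1$. The momentum bound $R$ exceeds a large constant depending on $\Lambda$, and
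$$\lambda=|g|\sqrt{\log R},\qquad \delta=\sqrt\lambda$$
are small. Unless stated otherwise, constants $c,C$ depend only on $\rho$. A function $h$ is *admissible* if $|h(k)|\le C|k|^\beta\mathbf 1_{|k|\le\Lambda}$. Vectors in $\mathcal F$ are regarded as functions of finite configurations of boson momenta.

Section III collects the tools. Section IV constructs a dressing operator. Theorem II.1 is proved in Section V and Theorem II.2 in Section VI. The appendix justifies the virial identity.

## III. Strategy of the proof

### III.1 The frame moving with the bosons

Let $n=(1,0,0)$, $\omega=|k|$, $t=t(k)=|k|-k_1$ and $T=d\Gamma(t)$. Define
$$K(Q)=\tfrac12(Q-P^f)^2+T+g\phi(\rho)=H_{n+Q}-Q_1-\tfrac12 .$$
With $\theta$ the azimuth around $n$,
$$d^3k=\omega\,d\omega\,dt\,d\theta,\qquad 0\le t\le2\omega,\qquad |k_\perp|^2=t(2\omega-t).\tag{III.1}$$
For $p\in\mathbb R^3$ we use the multiplication operators
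$$\xi=p-P^f,\qquad L=\tfrac12\xi^2+T,\qquad\text{so that}\quad H^f=T+p_1-\xi_1.\tag{III.2}$$

### III.2 Technical tools

**Lemma III.1.** *Let $|p|\le2R$, let $h$ be admissible, and let $a>0$ and $0<s\le C$.*

*(a) $\|b(h)\chi\|\le C\sqrt{\log R}\,\|(L+1)^{1/2}\chi\|$.*

*(b) If $\chi$ is supported in $\{L\le s^2\}$, then $\|b(h\mathbf 1_{|k|\le a})\chi\|\le C\sqrt{\log R}\;a\,s^{1+\beta/2}\|\chi\|$.*

*Proof.* We apply the Schwarz inequality with the weight $\nu=t+s^2\omega/R$. For $s=1$, (III.1) and (III.2) give $\int|h|^2/\nu\le C\log R$ and $d\Gamma(\nu)\le C(L+1)$. This proves (a).

On $\{L\le s^2\}$ we have $d\Gamma(\nu)\le Cs^2$. Once the other momenta are fixed, $b_k\chi$ vanishes unless $t\le s^2$ and $\omega$ lies in an interval $I$ of length $3s$. The integral of $|h|^2\mathbf 1_{|k|\le a}/\nu$ over that set is at most
$$Ca^2\int_{I\cap[0,\Lambda]}\omega^{2\beta-1}\log(1+R/\omega)\,d\omega\le Ca^2s^\beta\log R.$$
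This proves (b). ∎

Suppose that $K(Q')\ge E$ for $|Q'-Q|\le s$. Expanding the square in $K(Q')$ bounds each component of $\pm(Q-P^f)$ by $s^{-1}(K(Q)-E+s^2)$. Hence
$$|(\varphi,(Q-P^f)\varphi')|\le \frac Cs\,\|(K(Q)-E+s^2)^{1/2}\varphi\|\,\|(K(Q)-E+s^2)^{1/2}\varphi'\|.\tag{III.3}$$

**Lemma III.2.** *Let $K(Q)\psi=E\psi$ and $u_k=b_k\psi$. For almost every $k$,*
$$(K(Q-k)+t-E)u_k=-g\rho(k)\psi.\tag{III.4}$$
*If $|v|\le C|k|$, then $d\Gamma(v)\psi$ lies in the form domain of $K(Q)$.*

*Let $V$ be a real $C^1$ vector field on $\mathbb R^3\setminus\{0\}$ with $|V|/|k|$ and $\nabla V$ bounded, and put $h_V=\rho\operatorname{div}V+2V\cdot\nabla\rho$. Then*
$$\begin{aligned}\int\big(u_k,V\cdot[\nabla t-(Q-k-P^f)]u_k\big)d^3k&=\big(\psi,[d\Gamma(V\cdot\nabla t)-d\Gamma(V)\cdot(Q-P^f)]\psi\big)\\&=-g\operatorname{Re}(\psi,b(h_V)\psi).\end{aligned}\tag{III.5}$$

The proof is in the appendix.

### III.3 Description of the strategy

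Bosons moving along $n$ cost no energy in $K(Q)$. States near the boundary of the spectrum can therefore contain arbitrarily many bosons, and they are not close to the vacuum.

We dress a configuration of free energy $L$ only with bosons for which $t\gtrsim L$. This gives an invertible operator $J$ such that $J^*(K(Q)-E_*)J$ equals $L$ up to a small *relative* error, down to any prescribed energy scale. The induction over scales is modelled on Pizzo's construction [12], with shells in $t$ replacing shells in $|k|$.

This comparison settles the question of ground states. For an excited eigenvector, one virial identity shows that the dressed particle is faster than the bosons with positive probability. It must then radiate more than a second virial identity permits. The combination of virial identities with the golden rule, and the use of transverse dilations, come from [6, 3].

## IV. Dressing estimates

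### IV.1 The induction hypothesis

Put $\sigma_j=s_j^2=2\Lambda\,4^{-j}$, $\mathcal C_0=\mathbb R^3$, and $\mathcal C_j=\{t\le\sigma_j\}$ for $j\ge1$. Note that $t\le\sigma_0$ on the support of $\rho$.

Write $\mathcal F=\mathcal F_j\otimes\mathcal F^j$, where $\mathcal F^j$ is the Fock space over $\mathcal C_j$. Both factors are also regarded as subspaces of $\mathcal F$. Let $\Pi_j$ be the projection onto $\mathcal F_j$ and $K_j(Q)$ the compression of $K(Q)$ to $\mathcal F_j$. Formulas (III.3) and (III.4) also apply to $K_j$, the latter for $k\notin\mathcal C_j$. We write $h^j=h\mathbf 1_{\mathcal C_j}$.

**Hypothesis $(\mathrm H_N)$.** There are $E\in\mathbb R$, $|q|\le1$ and $\Phi\in\mathcal F_N$, with $(\Omega,\Phi)=1$ and no bosons in $\{|k|>\Lambda\}$, such that $K_N(q)\Phi=E\Phi$ and
$$K_N(Q)\ge E\quad(|Q|\le R),\qquad K_N(q-p)\ge E+\frac{(p_1)_+^2}{32\Lambda}-\sigma_N\quad(|p|\le2\Lambda).\tag{IV.1}$$

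For $N=0$ this holds with $E=0$, $q=0$ and $\Phi=\Omega$. Assume $(\mathrm H_N)$, and define, for $0\le j\le N$,
$$\Phi_j=\Pi_j\Phi,\qquad w=q-P^f,\qquad r_j=(K_j(q)-E)\Phi_j,\qquad f(k)=\frac{|g|\,\omega^\beta\mathbf 1_{\omega\le\Lambda}}{t+\omega^2}.$$
By (III.1),
$$\int_{\mathcal C_j}f^2\le Cg^2s_j^{2\beta},\qquad\int_{\mathcal C_j}\omega f^2\le Cg^2s_j,\qquad\int_{\mathcal C_j}(t+\omega^2)f^2\le Cg^2\sigma_j.\tag{IV.2}$$

**Lemma IV.1.** *We have $\|b_k\Phi\|\le Cf(k)$, $\|\Phi-\Omega\|\le C|g|$ and $|q|+|E|\le Cg^2$. Moreover,*
$$\|d\Gamma(\omega\mathbf 1_{\mathcal C_j})\Phi\|\le C|g|s_j,\qquad\|r_j\|\le Cg^2\sigma_j,\qquad|(\Phi_j,w\Phi_j)|\le C|g|s_j.\tag{IV.3}$$

*Proof.* Let $t>\sigma_N$ and $\omega\le\Lambda$. Averaging the two bounds in (IV.1), and using $\omega\le(k_1)_++t$, gives
$$K_N(q-k)+t-E\ge c(t+\omega^2).$$
Thus $\|b_k\Phi\|\le Cf(k)\|\Phi\|$ by (III.4). Then (IV.2) gives $\|\Phi-\Omega\|\le C|g|$.

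In the same way, $K_N(q-k-k')+t+t'-E\ge c(t+\omega^2+t'+\omega'^2)$. Applied to $b_kb_{k'}\Phi$, this operator gives $-g\rho(k)b_{k'}\Phi-g\rho(k')b_k\Phi$. Hence $\|b_kb_{k'}\Phi\|\le Cf(k)f(k')$. Together with (IV.2), this proves the first bound in (IV.3).

Projecting the eigenvalue equation gives $r_j=-g\Pi_jb(\rho^j)\Phi$, which proves the second bound. The third follows from the second and (III.3) with $s=|g|s_j$.

Finally, $Q\mapsto(\Phi,K_N(Q)\Phi)$ is minimal at $q$. So $(\Phi,w\Phi)=0$, and $|q|\le Cg^2$ by (IV.2). Since $r_0=(q^2/2-E)\Omega$, also $|E|\le Cg^2$. ∎

### IV.2 The dressing operator

Fix $|Q|\le R$ and take $\xi=Q-q-P^f$ in (III.2). Decompose $\chi=\sum_{j=0}^N\chi_j$, where $\chi_j$ is the restriction of $\chi$ to $\{\sigma_{j+1}<L\le\sigma_j\}$. The upper constraint is omitted for $j=0$, and the lower one for $j=N$. Since $T\le L$, we have $\chi_j\in\mathcal F^j$. Define
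$$J\chi=\sum_{j=0}^N\Phi_j\otimes\chi_j,\qquad\|\chi\|_N=\|(L+\sigma_N)^{1/2}\chi\|.$$
Note that $\sum_j\sigma_j\|\chi_j\|^2\le4\|\chi\|_N^2$.

Call a multiplication operator *low* if it depends only on the bosons in $\mathcal C_N$. Low operators commute with $J$.

**Theorem IV.2.** *Assume $(\mathrm H_N)$. Then $\|J-1\|\le C|g|$, and $J$ maps the form domain onto itself. Let $h$ be admissible and supported in $\mathcal C_N$, and let $z$ be low and $\mathbb R^3$-valued. With constants independent of $N$,*
$$|(J\varphi,(K(Q)-E)J\chi)-(\varphi,L\chi)|\le C\lambda\|\varphi\|_N\|\chi\|_N,\tag{IV.4}$$
$$|g\,(J\varphi,\phi(h)J\chi)|\le C\lambda\|\varphi\|_N\|\chi\|_N,\tag{IV.5}$$
$$|(J\chi,z\cdot(Q-P^f)J\chi)-(\chi,z\cdot\xi\chi)|\le C\lambda\|z\chi\|\,\|\chi\|_N.\tag{IV.6}$$

*Proof.* Let $X\in\mathcal F^i$ satisfy $\|b_kX\|\le Af(k)$, and let $\eta_j\in\mathcal F^j$. By (IV.2), $\|(\Pi_{l+1}-\Pi_l)X\|\le CA|g|s_l^\beta$. Summation by parts gives
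$$\Big\|\sum_{j>i}(\Pi_j-\Pi_i)X\otimes\eta_j\Big\|=\Big\|\sum_{l\ge i}(\Pi_{l+1}-\Pi_l)X\otimes\sum_{j>l}\eta_j\Big\|\le CA|g|s_i^\beta\max_{l\ge i}\Big\|\sum_{j>l}\eta_j\Big\|.\tag{IV.7}$$
The choice $i=0$, $X=\Phi$, $\eta_j=\chi_j$ yields $\|J-1\|\le C|g|$. The range of $J-1$ lies in the domain of $L$. So $J$ and $J^{-1}$ preserve the form domain.

The forms in (IV.4)–(IV.6) are symmetric. It therefore suffices to take $\varphi=\chi$ and to estimate the matrix elements between $\Phi_i\otimes\chi_i$ and $\Phi_j\otimes\chi_j$, summed over $i=j$ and over $i<j$. We use
$$(K(Q)-E)\,\Phi_j\otimes\chi_j=r_j\otimes\chi_j+\Phi_j\otimes L\chi_j+w\Phi_j\otimes\xi\chi_j+g\,\Phi_j\otimes\phi(\rho^j)\chi_j\tag{IV.8}$$
and
$$z\cdot(Q-P^f)\,\Phi_j\otimes\chi_j=\Phi_j\otimes z\cdot\xi\chi_j+w\Phi_j\otimes z\chi_j,$$
where vector indices are contracted.

Let $\Theta_i,W_i\in\mathcal F^i$ be the partial scalar products of $\Phi$ and $w\Phi$ with $\Phi_i$. For $i\le j$ and $\eta\in\mathcal F^j$,
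$$(\Phi_i\otimes\chi_i,\Phi_j\otimes\eta)=(\chi_i,\Pi_j\Theta_i\otimes\eta),\qquad(\Phi_i\otimes\chi_i,w\Phi_j\otimes\eta)=(\chi_i,\Pi_jW_i\otimes\eta).$$

We also need a kinematic observation. Suppose that two configurations in $\{L\le\sigma_i\}$ differ by the addition of some bosons. Then the added bosons satisfy
$$T\le\sigma_i,\qquad|P^f|\le3s_i,\qquad\text{and hence}\quad H^f\le Cs_i.\tag{IV.9}$$
For $i=0$, the ultraviolet cutoff supplies the bound $|k|\le Cs_0$ wherever it is needed below.

*Step 1: multiplication terms.* Let $m=L$ or $m=z\cdot\xi$. For $j\ge1$, the norm $\|m\chi_j\|$ is at most $\sigma_j\|\chi_j\|$ or $2s_j\|z\chi_j\|$, respectively.

The diagonal terms are $\|\Phi_j\|^2(\chi_j,m\chi_j)$, where $\|\Phi_0\|=1$ and $\|\Phi_j\|^2=1+O(g^2)$. For $i<j$, the vacuum component of $\Theta_i$ does not contribute, because $\chi_i\perp m\chi_j$. That term is therefore at most $C|g|\|\chi_i\|\|m\chi_j\|$. The terms containing $r_j$ are at most $Cg^2\sigma_j\|\chi_i\|\|\chi_j\|$.

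Since $s_j=2^{i-j}s_i$, Schur's test bounds the sum of these errors by the right sides of (IV.4) and (IV.6).

*Step 2: field terms.* We show, for any admissible $h$, that the terms $(\chi_i,\Pi_j\Theta_i\otimes\phi(h^j)\chi_j)$ sum to $O(\sqrt{\log R}\,\|\chi\|_N^2)$.

For $i=j=0$, use Lemma III.1(a). For $i=j\ge1$, only $|k|\le3s_j$ contributes, and Lemma III.1(b) applies.

Let $i<j$ and consider the annihilation part. If the bosons in $\Pi_j\Theta_i$ have total momentum $p$, only $|k|\le|p|+Cs_i$ contributes. We apply Lemma III.1(b) for each configuration of these bosons and then use (IV.3). This gives the bound
$$C\sqrt{\log R}\,\|\chi_i\|\,\|(|P^f|+s_i)\Theta_i\|\,s_j^{1+\beta/2}\|\chi_j\|\le C\sqrt{\log R}\,s_j^{\beta/2}\|\chi\|_N^2,$$
which is summable over $i<j$.

For the creation part, fix $i$. By (IV.9), we may replace $h^j$ by $h_j=h^j\mathbf 1_{|k|\le Cs_i}$, and $\|h_j\|^2\le Cs_i^{2+2\beta}\sigma_j$. The commutation relations and Lemma III.1(b) give, for $l\ge i$,
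$$\Big\|\sum_{j>l}b^*(h_j)\chi_j\Big\|^2=\sum_{j>l}\|h_j\|^2\|\chi_j\|^2+\sum_{j,j'>l}(b(h_{j'})\chi_j,b(h_j)\chi_{j'})\le C\log R\;s_i^{2+\beta}\|\chi\|_N^2.$$
Apply (IV.7) with $X=\Theta_i$ and add the vacuum component of $\Theta_i$. The sum over $j>i$ is then at most $C\sqrt{\log R}\,s_i^{\beta/2}\|\chi\|_N^2$, which is summable over $i$. In particular, (IV.5) holds.

*Step 3: velocity terms.* Let $z$ be any vector-valued multiplication operator, for example $z=\xi$. We show that the terms $(\chi_i,\Pi_jW_i\otimes z\chi_j)$ sum to $O(|g|\|z\chi\|\|\chi\|_N)$. For the diagonal terms this follows from (IV.3).

For $i<j$, the vacuum component of $W_i$ again drops out. We may replace $W_i$ by $\widetilde W_i$, where $\widetilde W_0=W_0$ and, for $i\ge1$, $\widetilde W_i$ is the restriction of $W_i$ to the set (IV.9). We claim that
$$\|b_k\widetilde W_i\|\le Cs_if(k).\tag{IV.10}$$
Only $k\in\mathcal C_i\setminus\mathcal C_N$ with $\omega\le Cs_i$ matter. For these, (III.4) gives
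$$\big(b_k\Phi,(K_N(q-k)-E+\sigma_i)b_k\Phi\big)\le C\sigma_if(k)^2.\tag{IV.11}$$
For $i=0$ this proves the claim, since $(q-k-P^f)^2\le C(K_N(q-k)-E+\sigma_0)$ by Lemma III.1(a).

For $i\ge1$,
$$\|b_k\widetilde W_i\|\le C\sup_\eta\big|(\Phi_i\otimes\eta,(q-k-P^f)b_k\Phi)\big|.$$
Here $\eta\in\mathcal F^i\cap\mathcal F_N$ runs over unit vectors supported in $\{T\le\sigma_i,\ |P^f+k|\le3s_i\}$. In the fiber $q-k$, such vectors have $L\le6\sigma_i$. By (IV.8), (IV.3) and Lemma III.1(b),
$$(\Phi_i\otimes\eta,(K_N(q-k)-E)\,\Phi_i\otimes\eta)\le C\sigma_i.$$
Now (III.3) with $s=s_i$, together with (IV.11), proves (IV.10).

By (IV.7), the sum over $j>i$ is at most $C|g|s_i^{1+\beta}\|\chi_i\|\|z\chi\|$. Summing over $i$ completes the proof. ∎

### IV.3 The threshold

**Corollary IV.3.** *For small $\lambda$, hypothesis $(\mathrm H_N)$ holds for every $N$. There are $q_*,E_*=O(g^2)$, independent of $R$ and with $q_*\in\mathbb Rn$, such that for $|Q|\le R$:*

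*(a) For every $N$, (IV.4)–(IV.6) remain true with $E_*$ in place of $E$, with $\xi=Q-q_*-P^f$, and with $\delta$ in place of $\lambda$.*

*(b) $K(Q)\ge E_*$, and $E_*$ is an eigenvalue if and only if $Q=q_*$.*

*(c) $\inf\operatorname{spec}K(Q)=E_*$ if $Q=q_*+\kappa n$ with $\kappa\ge0$.*

*Proof.* Assume $(\mathrm H_N)$, with data $E_N,q_N,\Phi^{(N)}$. The operator $J$ commutes with $\Pi_{N+1}$. Let $\mu_m$ be the $m$-th min-max value of $L$ on $\mathcal F_{N+1}$. By (IV.4), the $m$-th min-max value of $K_{N+1}(Q)-E_N$ is at least $\frac12\mu_m-C\lambda\sigma_N$. On $\mathcal F_{N+1}$, the operator $L$ equals $\frac12|Q-q_N|^2$ on the vacuum and is at least $\sigma_{N+1}$ on its orthogonal complement.

Let $E_{N+1}$ be the minimum of $\inf\operatorname{spec}K_{N+1}(Q)$ over $|Q|\le R$, and let $q_{N+1}$ be a minimizer. Since $\mathcal F_N\subset\mathcal F_{N+1}$, we have $E_{N+1}\le E_N$. It follows that
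$$0\le E_N-E_{N+1}\le C\lambda\sigma_N,\qquad|q_{N+1}-q_N|\le C\delta s_N.\tag{IV.12}$$
Summing over the preceding steps gives $|q_{N+1}|\le1$.

The second min-max value of $K_{N+1}(q_{N+1})$ exceeds $E_N$. So $E_{N+1}$ is an eigenvalue, with an eigenvector $J\chi$, $\|\chi\|=1$. By (IV.4), $(\chi,L\chi)\le C\lambda\sigma_N$. Hence $J\chi$ is within $C\delta$ of a multiple of $\Omega$. We remove its components with bosons in $\{|k|>\Lambda\}$, whose number is conserved, and normalize the vacuum component to $1$. This defines $\Phi^{(N+1)}$.

In the fiber $q_N-p$ we have $(p_1)_+\le|\xi_1|+T$, because $t\ge(-k_1)_+$. Thus $L\ge(p_1)_+^2/(8\Lambda)$ for $|p|\le4\Lambda$. With (IV.12), this gives
$$K_{N+1}(q_{N+1}-p)-E_{N+1}\ge\frac{(p_1)_+^2}{32\Lambda}-C\lambda\sigma_N\qquad(|p|\le2\Lambda).$$
So $(\mathrm H_{N+1})$ holds, under a smallness condition on $\lambda$ that does not depend on $N$.

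Let $E_*$ and $q_*$ be the limits. Part (a) follows from (IV.12), and letting $N\to\infty$ in (a) gives $K(Q)\ge E_*$. Since $(\Phi^{(N)},(q_N-P^f)\Phi^{(N)})=0$, we have
$$(\Phi^{(N)},(K(q_*)-E_*)\Phi^{(N)})\to0.$$
A weak limit point of $\Phi^{(N)}$ has vacuum component $1$, and is therefore a ground state of $K(q_*)$.

Conversely, let $K(Q)\psi=E_*\psi$ with $\|\psi\|=1$. By (a), $\chi=J^{-1}\psi$ satisfies $(\chi,L\chi)\le C\delta\sigma_N$. Hence $\|\mathbf 1_{L\le\sigma_N}\psi\|\ge\frac12$ for all $N$. So $L$ has a kernel, which happens only for $Q=q_*$.

This proves (b). It characterizes $E_*$ and $q_*$ within $|Q|\le1$, so they do not depend on $R$. Invariance under rotations about $n$ forces $q_*\in\mathbb Rn$. In (c), one boson with momentum near $\kappa n$ shows that $\inf\operatorname{spec}L=0$, and (a) gives the claim. ∎

Put $P_c=1+q_*\cdot n$. The corollary gives Theorem II.1(i), and it excludes ground states above $P_c$ in the same range.

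## V. Absence of mass shells

Let $P=(P_c+\kappa)n$ with $\kappa>0$ and $|P|\le R/2$. Then $Q=P-n$ and $\xi=\kappa n-P^f$. Suppose that
$$(K(Q)-E_*)\psi=e\psi,\qquad\|\psi\|=1,\qquad e=s^2>0.$$

Put $\ell=(\psi,[\frac12(Q-P^f)^2+T]\psi)$. Lemma III.1(a) gives $|e-\ell|\le C\lambda(\ell+1)$. The identity (III.5) with $V=k$ gives
$$\ell\le Q\cdot(\psi,(Q-P^f)\psi)+C\lambda(\ell+1).$$
Consequently,
$$e\le2\,Q\cdot(\psi,(Q-P^f)\psi)+C\lambda,\qquad e\le CR^2.\tag{V.1}$$

We treat two cases together.

- **(A)** $e\le e_0$, where $e_0\le\frac14$ is fixed in Lemma V.3. Here $N$ is the largest index with $\sigma_N\ge4e$. Constants depend only on $\rho$.
- **(B)** $e\ge e_0$, with $R$ fixed and $g\to0$. Here $N=0$. Constants may also depend on $R$ and $e_0$.

In both cases $s\le C$, $\sigma_N\le Ce$ and $\{t\le4e\}\subset\mathcal C_N$. Write $\|\chi\|_e=\|(L+e)^{1/2}\chi\|$. By Corollary IV.3(a), for $|\mu|\le e$,
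$$|(J\varphi,(K(Q)-E_*-\mu)J\chi)-(\varphi,(L-\mu)\chi)|\le C\delta\|\varphi\|_e\|\chi\|_e.\tag{V.2}$$
The same holds in the fibers $Q-k$, $|k|\le\Lambda$, each with its own $J$ and $L$.

**Lemma V.1.** *There is a constant $\epsilon>0$ such that, for small $\delta$, the set*
$$\mathcal S=\{\xi_1\ge\epsilon s,\ |L-e|\le\sqrt\delta\,e\}$$
*satisfies $\|\mathbf 1_{\mathcal S}\psi\|^2\ge\epsilon$.*

*Proof. Step 1: energy localization.* Write $\psi=J\chi$. Use (V.2) with $\mu=e$ and $\varphi=(L-e)(L+e)^{-1}\chi$. This gives $\|\varphi\|_e\le C\delta\|\chi\|_e$. Since $\|\chi-\varphi\|_e\le2s\|\chi\|$, we obtain
$$\|\chi\|_e\le Cs,\qquad\|(L+e)^{-1/2}(L-e)\chi\|\le C\delta s,\qquad\|\mathbf 1_{L>2e}\chi\|_e\le C\delta s.\tag{V.3}$$

*Step 2: moments of low bosons.* Let $v$ be real and supported in $\{t\le4e\}$, with $|v|\le2|k|$, and put $z=d\Gamma(v)$. Suppose that $|v|\le A$ for $|k|\le\Lambda$, and that $|z|\le A$ on $\{L\le2e\}$. In the sense of forms,
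$$(K(Q)-E_*-e)Jz\chi=ig\,\phi(iv\rho)\psi.$$
Test this equation with $J\varphi$, where $\varphi=\mathbf 1_{L>2e}z\chi$. By (V.2) and (IV.5),
$$\tfrac13\|\varphi\|_e\le C\delta(\|z\chi\|_e+As).$$
Since $\|z\chi\|_e\le\|\varphi\|_e+CAs$, it follows that $\|z\chi\|_e\le CAs$.

Let $0\le\zeta\le1$ be a fixed smooth function of $t/e$, equal to $1$ for $t\le2e$ and to $0$ for $t\ge4e$. For the components of $v=\zeta\,(k-\omega n)$ we can take $A=Cs$, because $|k-\omega n|^2=2\omega t$ and $P^f-H^fn=(-T,-\xi_\perp)$.

For $v=\zeta\omega$ we can take $A=C(\kappa+1)$. We use the resulting bound only on $\{L>1\}$, since on $\{L\le1\}$ we have $H^f\le\kappa+3\sqrt L$. Therefore
$$\|d\Gamma(\zeta\,(k-\omega n))\chi\|\le Cs,\qquad\|d\Gamma(\zeta\omega)\chi\|\le C(\kappa+s).\tag{V.4}$$

*Step 3: the virial identity.* Let $\alpha=s/(\kappa+s)$ in case (A), and $\alpha=1$ in case (B). Put
$$V=\zeta\,(k-(1-\alpha)\omega n),\qquad z=d\Gamma(V),\qquad m=d\Gamma(V\cdot\nabla t)=(2-\alpha)\,d\Gamma(\zeta t).$$
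The operators $m$ and $z$ are low, $0\le m\le2L$, and $\|z\chi\|\le Cs$ by (V.4). The function $h_V$ is admissible and supported in $\mathcal C_N$. So (III.5), (IV.5) and (IV.6) give
$$|(\chi,(m-z\cdot\xi)\chi)|\le C\delta e.$$
By (V.3), the region $\{L>2e\}$ contributes at most $C\delta e$ to this expectation.

On $\{L\le2e\}$ all bosons have $\zeta=1$, and $|\xi|\le2s$. There,
$$m-z\cdot\xi=T+(1-\alpha)(1+\xi_1)T+\xi_\perp^2+\alpha\xi_1^2-\alpha\kappa\xi_1\ \ge\ L-Cs(\xi_1)_+ .$$
In case (B) this inequality is immediate. In case (A), use $1+\xi_1\ge0$, $\alpha\kappa=(1-\alpha)s$ and $\xi_1^2/2\le s|\xi_1|$.

By (V.3), $(\chi,\mathbf 1_{L\le2e}L\chi)\ge(1-C\delta)e$. Hence
$$1-C\delta\le C\epsilon+C\|\mathbf 1_{\xi_1\ge\epsilon s}\chi\|^2 .$$
Also by (V.3), the set $\{|L-e|>\sqrt\delta e\}$ has weight at most $C\delta$ in $\chi$. Since $\|\psi-\chi\|\le C\delta$, the lemma follows. ∎

Decrease $\epsilon$ so that $\epsilon\le\frac14$ and $\rho\ne0$ for $0<\omega\le2\epsilon s$. For such $k$, put $y_k=-b_k\psi/(g\rho(k))$. By (III.4),
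$$(K(Q-k)-E_*+t-e)\,y_k=\psi.\tag{V.5}$$
With a small constant $\epsilon'>0$, define
$$\mathcal R=\{\epsilon s/2\le\omega\le\epsilon s,\ \ \epsilon'e\le t\le\min(e,\omega)\}.$$
Its volume is at most $Ce^2$.

**Lemma V.2.** *For small $\delta$, $\int_{\mathcal R}\|y_k\|^2d^3k\ge c/\delta$.*

*Proof.* In the fiber $Q-k$, the free operator corresponding to (V.5) is
$$D_k=(L-e)+t-k\cdot\xi+\tfrac12\omega^2 .$$
We use $J$ and $\|\cdot\|_e$ of that fiber, and write $y_k=J\eta$. By (V.2),
$$|(J\varphi,\psi)-(\varphi,D_k\eta)|\le C\delta\|\varphi\|_e\|\eta\|_e.$$
The choice $\varphi=\eta$ gives $s\|\eta\|_e\le C(1+e\|y_k\|)$. The choice $\varphi=\mathbf 1_{|D_k|\le\delta e}\psi$ then gives
$$\|\mathbf 1_{|D_k|\le\delta e}\psi\|\le C\delta(1+e\|y_k\|).\tag{V.6}$$

Fix a configuration in $\mathcal S$, a value $\omega\in[\epsilon s/2,\epsilon s]$, and an azimuth with $k_\perp\cdot\xi_\perp\le0$. We follow $D_k$ as a function of $t$.

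- At $t=\epsilon'e$ we have $D_k\le(\sqrt\delta+C\sqrt{\epsilon'}-\epsilon^2/4)e\le-\epsilon^2e/8$, for small $\epsilon'$ and $\delta$.
- If the upper endpoint is $t=e$, then there $D_k\ge(1-\sqrt\delta-2\epsilon)e>0$.
- If the upper endpoint is $t=\omega$, then there $k_1=0$ and $D_k\ge\omega-\sqrt\delta e>0$.

Between the endpoints, $|\partial_tD_k|\le1+|\xi|(1+\sqrt{\omega/t})\le C$. By (III.1), the set $\{k\in\mathcal R:|D_k|\le\delta e\}$ therefore has volume at least $c\delta e^2$.

Square (V.6), integrate over $\mathcal R$, and use Lemma V.1. The result is
$$c\delta e^2\le C\delta^2e^2\Big(1+\int_{\mathcal R}\|y_k\|^2d^3k\Big),$$
which proves the lemma. ∎

**Lemma V.3.** *If $e_0$ is small, then $\int_{\mathcal R}\|y_k\|^2d^3k$ is at most $C$ in case (A), and at most $C\log(1/|g|)$ in case (B).*

*Proof.* (A) Let $0\le\vartheta\le1$ be a fixed smooth function of $(\omega/s,t/e)$, equal to $1$ on $\mathcal R$ and supported in
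$$\{\epsilon s/4\le\omega\le2\epsilon s,\ \ \epsilon'e/2\le t\le2e\}.$$
For small $e_0$ we have, on this set,
$$k_\perp\cdot\nabla t=|k_\perp|^2/\omega\ge t\ge ce,\qquad|k_\perp|\le Cs^{3/2},\qquad|\operatorname{div}(\vartheta^2k_\perp)|\le C\vartheta.$$
By (III.3) and (V.5),
$$|(y_k,(Q-k-P^f)y_k)|\le Cs^{-1}(e\|y_k\|^2+\|y_k\|).$$
Apply (III.5) with $V=\vartheta^2k_\perp/\rho^2$, for which $h_V=\rho^{-1}\operatorname{div}(\vartheta^2k_\perp)$. After division by $g^2$, this yields
$$(c-Cs^{1/2})\,e\int\vartheta^2\|y_k\|^2\le C\int\vartheta\|y_k\|\le Ce\Big(\int\vartheta^2\|y_k\|^2\Big)^{1/2}.$$
Choose $e_0$ so that $Cs^{1/2}\le c/2$. The bound follows.

(B) Put $X=(\psi,d\Gamma(|k_\perp|^2/\omega)\psi)$ and apply (III.5) with $V=k_\perp$. Since $Q_\perp=0$,
$$X+\|P_\perp^f\psi\|^2\le|g|\,\|b(h_V)\psi\|.$$
We have $(\psi,H^f\psi)\le C$. The Schwarz inequality with weight $|k_\perp|^2/\omega+g^2\omega$ therefore gives
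$$\|b(h_V)\psi\|^2\le C\log(1/|g|)\,(X+g^2).$$
Hence $X\le Cg^2\log(1/|g|)$. On $\mathcal R$, both $|k_\perp|^2/\omega$ and $|\rho|$ are bounded below, and the claim follows. ∎

**Proof of Theorem II.1.** Lemmas V.2 and V.3 contradict each other in case (A) when $\lambda\le\lambda_0$, where $\lambda_0$ depends only on $\rho$. They also contradict each other in case (B) for small $g$, since there $\delta\le C|g|^{1/2}$. Together with Corollary IV.3 and rotation invariance, this proves (iii).

Taking $R=\exp(\lambda_0^2/g^2)$ and $c=\lambda_0^2/2$ proves (i) and (ii).

For (iv), we may assume $|P|\ge2$, by (iii). By (ii), every eigenvector has $e\ge e_0$. If $\lambda_0$ is small enough, (V.1) shows that every normalized eigenvector of $H_{rn}$, $2\le r\le R_g$, satisfies
$$(\psi,(r-P^f_1)\psi)>1.\tag{V.7}$$

Consider all triples $(r,E,\psi)$ in this range with $H_{rn}\psi=E\psi$ and $\|\psi\|=1$. With the graph norm of $P^f$ for $\psi$, they form a separable metric space. Suppose that the values of $r$ which occur do not form a null set. By separability, some triple has the property that all its neighbourhoods project onto non-null sets of $r$.

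Take a small such neighbourhood. Choose $(r,E,\psi)$ in it so that the triples $(r',E',\psi')$ in it with $r'<r$ still project onto a non-null set. For these triples,
$$(E-E')(\psi',\psi)=(r-r')\big(\psi',[\tfrac12(r+r')-P_1^f]\psi\big).$$
By (V.7), $\omega_0=E-E'$ is larger than $r-r'$, and it is small. So $\{|k|=\omega_0\}$ is a non-degenerate circle on the sphere $|rn-k|=r'$.

For $k$ on this sphere and near the circle, let $\psi'_k$ be $\psi'$ transformed by the smallest rotation taking $r'n$ to $rn-k$. Then $|(\psi_k',\psi)|\ge\frac12$, and (III.4) gives
$$(|k|-\omega_0)(\psi'_k,b_k\psi)=-g\rho(k)(\psi_k',\psi).$$
Thus $|k|\|b_k\psi\|^2$ is not integrable over the sphere, for a non-null set of radii $r'$. By Fubini's theorem, this contradicts $(\psi,H^f\psi)<\infty$. ∎

**Remark.** In case (B) we have $J=1$, and the required estimates follow from Lemma III.1(a) alone, with $q_*$ and $E_*$ replaced by $0$. That case therefore holds for every $\beta>-1$. Given $e_0$ and $R$, for small $g\ne0$ all eigenvalues with $1<|P|\le R$ lie below $|P|-\frac12+e_0$.

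## VI. Optimality

Near the boson speed, the particle can bind to a wave that travels with it. A related picture for the piezoelectric polaron appears in the physics literature [15].

We use the following HVZ theorem [10, 14]. Replace $|k|$ in $H^f$ by $\omega_m=\sqrt{k^2+m^2}$ with $m>0$, and let $\Sigma_m(P)$ be the bottom of the resulting spectrum. Then the essential spectrum begins at $\inf_k[\Sigma_m(P-k)+\omega_m(k)]$.

The functions $\Sigma_m-P^2/2$ and $\Sigma-P^2/2$ are concave, being infima of affine functions. As $m\downarrow0$, $\Sigma_m$ decreases to $\Sigma$ locally uniformly. In particular, $\Sigma$ is $1$-Lipschitz.

The next criterion is of a standard type; compare [5, 7].

**Lemma VI.1.** *Let $\beta>-\frac12$. If $\Sigma$ is differentiable at $P$ and $|\nabla\Sigma(P)|<1$, then $\Sigma(P)$ is an eigenvalue.*

*Proof.* By differentiability and the Lipschitz bound,
$$\Sigma(P-k)+|k|-\Sigma(P)\ge c\min(|k|,1).$$
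The same bound, with a smaller $c$, holds for $\Sigma_m$ when $m$ is small. For intermediate $|k|$ this follows from uniform convergence, and for large $|k|$ from semiboundedness. For small $|k|$, use the concavity of $x\mapsto\Sigma_m(P-x\hat k)-x^2/2$ on a fixed short interval.

By the HVZ theorem, there is a normalized ground state $\Psi_m$. After a change of signs in $k$-space we have $g\rho\le0$, and then we may take $\Psi_m\ge0$.

Put $F=|\rho|/|k|\in L^2$. The iterated pull-through formula gives $\|b_{k_1}\cdots b_{k_l}\Psi_m\|\le C_l\prod_jF(k_j)$. So the expected boson number is bounded, and the $l$-boson components satisfy $0\le\Psi_m^{(l)}\le C_lF^{\otimes l}$. Hence
$$\|\Psi_m^{(l)}\|^2\le C_l(F^{\otimes l},\Psi_m^{(l)}).$$
Weak limit points of $\Psi_m$ are therefore non-zero. They are ground states, since $(\Psi_m,(H_P-\Sigma(P))\Psi_m)\to0$. ∎

Regard $\Sigma$ as a function of $r=|P|$. Since $\Sigma'(r)-r$ is non-increasing, we have:

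(∗) If $|\Sigma'|=1$ almost everywhere on an interval, then $\Sigma'=1$ up to some point and $\Sigma'=-1$ after it. Either part may be empty.

Put $G(P)=\Sigma(P)-P_1$. Let $s>0$, and let $S$ be a bounded set on which $t$ is bounded away from zero. Define
$$f=-g\rho\,t^{-1}\exp(-k^2/8s^2)\mathbf 1_S,\qquad\gamma=\int tf^2.$$
Let $Z$ be a centered Gaussian vector with covariance $s^2\mathbf 1$. Let $Y$ be the sum of the points of an independent Poisson process with intensity $f^2$.

**Lemma VI.2.** *For every $P$ and every unit vector $\varphi$ in the form domain,*
$$\mathbb E\,G(P+Z+Y)\le(\varphi,H_P\varphi)-P_1+\tfrac32s^2+|g(\varphi,\phi(\rho\mathbf 1_S)\varphi)|-\gamma.$$

*Proof.* Let $u$ be the real Gaussian wave function whose momentum distribution is that of $Z$. Consider the state $u(x)e^{i(P-P^f)\cdot x}\varphi$. In it, the operator
$$H-(p+P^f)_1=\tfrac12p^2-p_1+T+g\phi(\rho e^{-ik\cdot x})$$
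has expectation $(\varphi,H_P\varphi)-P_1+\frac32s^2$.

Trace out the bosons in $S$ and replace them by the coherent state with amplitude $f$. Let $P_S$ and $T_S$ be the sums of $k$ and $t$ over the removed bosons. The expectation changes by
$$-\mathbb E\,T_S-g(\varphi,\phi(\rho\mathbf 1_S)\varphi)+\gamma-2\gamma.$$
The new total momentum is distributed as $P+Z+Y-P_S$. So the new expectation is at least $\mathbb E\,G(P+Z+Y-P_S)$. Finally, the Lipschitz bound gives $G(P'-P_S)\ge G(P')-T_S$ for every $P'$. ∎

**Proof of Theorem II.2.** (a) Suppose that the claim fails on some interval. By Lemma VI.1, (∗) and the evenness of $\Sigma$, the function $G$ is constant on a segment of the axis around some $P\ne0$. For some $\kappa>0$ we then have
$$G(P+p)\ge G(P)-C|p_\perp|^2-2|p|\mathbf 1_{|p|>\kappa}.$$
Here constants may depend on $g$ and on the segment.

For small $s$, put $d=s^{2\beta+2}\ge s^2$ and
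$$S=\{s\le\omega\le2s,\ \ Bsd\le t\le ABsd\}.$$
By (III.1),
$$\gamma\ge cd\log A,\qquad\int f^2\le\frac C{Bs},\qquad\mathbb E|Y_\perp|^2\le4s\gamma,\qquad\int_S\frac{\rho^2}\omega\le CABd^2.$$
Each Poisson point has length at most $2s$. So, for a large $B$ independent of $A$, the contribution of $|Z+Y|>\kappa$ is exponentially small in $1/s$.

Consider the $M$ scales $s=2^{-l}$, $M<l\le2M$. Choose $\varphi$ with $(\varphi,H_P\varphi)\le\Sigma(P)+4^{-2M}$. Since $(\varphi,H^f\varphi)\le C$, one of these scales has $(\varphi,d\Gamma(\omega\mathbf 1_S)\varphi)\le C/M$. For that scale, Lemma VI.2 gives
$$(1-Cs)\gamma\le Cs^2+Cd\sqrt{AB/M}.$$
Letting $M\to\infty$ yields $\log A\le C$. Since $A$ is arbitrary, this is a contradiction.

(b) Fix $s$ such that $\rho\ne0$ for $s\le\omega\le2s$. Take $P=0$, $\varphi=\Omega$ and $S=\{s\le\omega\le2s,\ \tau\le t\le s\}$. Then
$$\gamma\ge cg^2\log(s/\tau),\qquad\mathbb E|Z+Y|^2\le C\tau^{-2}.$$
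Put $R'=\tau^{-2}$, and suppose that $\Sigma'=1$ on $(P_c,R')$. The Lipschitz bound then gives $G(p)\ge-1-2|p|^2/R'$ for all $p$. Lemma VI.2 implies $\gamma\le C$, which is false for $\tau=\exp(-C'/g^2)$ with $C'$ large.

Fix this $\tau$. If $|\Sigma'|=1$ almost everywhere on $(P_c,3R')$, then (∗) gives $\Sigma'=-1$ on $(R',3R')$. Hence $\Sigma(3R')\le-R'$, which contradicts $\Sigma\ge-Cg^2$.

So $|\Sigma'|<1$ on a subset of $(P_c,3R')$ of positive measure. By Theorem II.1(i), this subset lies above $R_g$. Lemma VI.1 completes the proof. ∎

## VII. Appendix: proof of Lemma III.2

Equation (III.4) is the pull-through formula [5]. The vector $u_k$ belongs to $\mathcal F$ for almost every $k$, because $\int|k|\|u_k\|^2<\infty$. The commutation relations give (III.4) when it is tested on a core of finite-particle vectors. Self-adjointness then gives it as an operator identity.

Since $\phi(\rho)$ is infinitesimally $H^f$-bounded, (III.4) implies
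$$\big\|[\tfrac12(n+Q-k-P^f)^2+H^f+|k|]u_k\big\|\le C(\|u_k\|+|\rho(k)|),$$
with a constant independent of $k$. Square this, multiply by $|k|$ and integrate. This shows that $\psi$ is in the domain of $(H^f)^{1/2}(H^f+(P^f)^2)$, which proves the assertion about $d\Gamma(v)\psi$.

Put $\widehat K(k)=K(Q-k)+t(k)-E$ and $F(k)=\operatorname{Re}(\psi,u_k)$. By (III.4),
$$\operatorname{Re}\big(u_{k'},[\widehat K(k')-\widehat K(k)]u_k\big)=g\,[\rho(k)F(k')-\rho(k')F(k)].$$
Suppose first that $V$ has compact support in $\mathbb R^3\setminus\{0\}$. Let $k'=k+\varepsilon n_a$, where $n_a$ is the $a$-th coordinate vector. Multiply by $V_a(k)/\varepsilon$, integrate over $k$, and sum over $a$.

Translations are continuous in $L^2_{\rm loc}$. So the left side tends to $\int(u_k,V\cdot\nabla\widehat K\,u_k)$ as $\varepsilon\to0$, and this is the first expression in (III.5). On the right, shift the variable in the first term. The limit is $-g\int Fh_V$.

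For general $V$, cut off at $|k|\sim1/M$ and at $|k|\sim M$, and let $M\to\infty$. Dominated convergence applies, because
$$\int|k|\,\|u_k\|\,\|(1+|Q-k-P^f|)u_k\|\,d^3k<\infty,\qquad\int_{|k|\le\Lambda}|k|^\beta\|u_k\|\,d^3k<\infty.$$
The first equality in (III.5) follows from $b_kP^f=(P^f+k)b_k$. ∎
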